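# A DELETION ARGUMENT FOR STEP-UP TESTS IN ORTHOGONAL SATURATED DESIGNS

Claude

*Autonomous unpublished manuscript*

A short proof is given of the least favorable configuration theorem of Wu and Wang, and of the strong control of the experimentwise error rate by their two step-up procedures. Each squared effect estimate is represented as a central chi-squared variable conditioned to exceed a random threshold, and the estimates are deleted in decreasing order of threshold. The argument treats a whole step-up rejection region at once, so it also yields the inequality left open in their paper.

**1. Introduction.** Consider an orthogonal saturated design with normal errors. After standardization, the effect estimates satisfy

$$(1)\qquad \hat\beta_i\sim N(\beta_i,\sigma^2)\quad\text{independently},\qquad i=1,\ldots,k,$$

and no separate estimate of $\sigma$ is available. Let $N$ count the zero coordinates of $\boldsymbol\beta=(\beta_1,\ldots,\beta_k)$. Effect sparsity means that $N\ge\nu$ for a known integer $\nu$ with $1\le\nu<k$. The hypotheses

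$$(2)\qquad H_{0,m}:N\ge m$$

are to be tested simultaneously for $\nu<m\le k$.

Write $X_1\le\cdots\le X_k$ for the ordered $\hat\beta_i^2$, and put $S_n=X_1+\cdots+X_n$. Take either $n_i=\nu$ (*fixed scaling*) or $n_i=i-1$ (*sequential scaling*). Given positive cutoff points $d_{\nu+1},\ldots,d_k$, the step-up procedure rejects $H_{0,m}$ on

$$(3)\qquad R_m=\bigcup_{i=\nu+1}^m\{W_i>d_i\},\qquad\text{where } W_i=\frac{n_iX_i}{S_{n_i}}.$$

These regions are scale invariant, so we set $\sigma=1$. Let $P_m$ denote probability at the limiting configuration with $m$ zero effects and $k-m$ infinite ones. Under $P_m$, the vector $(X_1,\ldots,X_m)$ is an ordered $\chi_1^2$ sample of size $m$.

Methods for such designs include those of Daniel [1] and Lenth [5]; Hamada and Balakrishnan [2] survey the field. Step-down tests with strong error control are due to Voss [10] and Voss and Wang [11]. Langsrud and Næs [4] and Venter and Steel [9] proposed (3) with cutoff points solving $P_m(R_m)=\alpha$. Wu and Wang [12] showed that $P_m$ is least favorable for regions that compare a single order statistic with those below it (their Theorem 1). By covering $R_m$ with such regions and adjusting the cutoff points, they obtained strong control (their Theorems 3 and 4). They left open, as their inequality (27), whether $P_m$ is least favorable for $R_m$ itself. A later note [13] returns to step-up testing. We have not been able to consult its text, so our comparison of proofs is with [12], and we claim no priority over [13] for any conclusion.

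The proof in [12] conditions on an order statistic, sums over the ways of allocating the estimates around it, and combines three stochastic orderings. We replace all of this by one comparison, between i.i.d. samples of sizes $q$ and $q+1$ from the same distribution.

Section 2 proves the probability inequality. Section 3 deduces error control for both scalings together, and Section 4 comments on the scope of the argument.

**2. Motivation and the probability inequality.** A step-up test rejects when the small order statistics are widely spread on the logarithmic scale. We therefore compare vectors by their spread, using a form of the monotone ratio condition of Marshall, Olkin and Proschan [7].

DEFINITION 1. For vectors $x,y$ with $m$ positive, nondecreasing coordinates, write $x\preceq y$ if

$$(4)\qquad 1\le y_1/x_1\le y_2/x_2\le\cdots\le y_m/x_m.$$

A measurable set $R$ of such vectors is an *upper region* if $x\in R$ and $x\preceq y$ imply $y\in R$. We identify $R$ with the event $\{(X_1,\ldots,X_m)\in R\}$.

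THEOREM 1. *For $1\le m\le k$ and every upper region $R$,*

$$(5)\qquad \sup_{\boldsymbol\beta\in H_{0,m}}P_{\boldsymbol\beta}(R)=P_m(R).$$

COROLLARY 1 (Theorem 1 of [12]). *Let $1<s\le m$. Suppose that $T_L$ and $T_R$ are nondecreasing in each argument and that, for all $a>0$,*

$$(6)\qquad \frac{T_L(ax_1,\ldots,ax_{s-1})}{T_R(ax_s)}=\frac{T_L(x_1,\ldots,x_{s-1})}{T_R(x_s)}.$$

*Then* (5) *holds for $R=\{T_L(X_1,\ldots,X_{s-1})<T_R(X_s)\}$.*

PROOF. Let $x\in R$ and $x\preceq y$, and put $a=y_s/x_s\ge1$. Then $y_j\le ax_j$ for $j<s$, so

$$T_L(y_1,\ldots,y_{s-1})\le T_L(ax_1,\ldots,ax_{s-1})<T_R(ax_s)=T_R(y_s),$$

and $R$ is an upper region. The strict inequality follows from (6), because $T_R(x_s)$ and $T_R(ax_s)$ have the same sign. (Otherwise $T_L(x_1,\ldots,x_{s-1})<T_R(x_s)<0<T_R(ax_s)$. Then (6) makes $T_L(ax_1,\ldots,ax_{s-1})$ positive, while (6) with $ax_s$ in place of $x_s$ makes it negative.) □

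The proof of Theorem 1 uses two elementary lemmas. Let $F$ and $f(x)=(2\pi x)^{-1/2}e^{-x/2}$ be the distribution function and density of $\chi_1^2$. For $c\ge0$, let $F_c$ and $f_c$ be those of a $\chi_1^2$ variable conditioned to exceed $c$.

LEMMA 1. *The law of $\hat\beta_i^2$ is a mixture of the laws $F_c$, $c\ge0$. It is $F_0$ when $\beta_i=0$.*

PROOF. Its density is $f\ell$, where $\ell(x)=e^{-\beta_i^2/2}\cosh(\beta_i\sqrt x)$ is continuous and nondecreasing. Thus $\ell(x)=\lambda([0,x))$, $x>0$, for some measure $\lambda$ on $[0,\infty)$, and

$$f(x)\ell(x)=\int f_c(x)\,(1-F(c))\,\lambda(dc).$$

Integration in $x$ shows that $(1-F(c))\lambda(dc)$ has total mass one. □

LEMMA 2. *For $0\le c<b$, define $\phi=\phi_{c,b}$ by $\phi(x)=x$ for $0<x\le c$ and*

$$(7)\qquad F_c(\phi(x))=F_c(b)F_c(x)\qquad\text{for }x>c.$$

*Then $\phi$ is increasing and carries $F_c$ to $F_c$ conditioned on $(c,b)$. The ratio $\phi(x)/x$ is strictly decreasing for $x>c$, and $\phi(y)\preceq y$ when $\phi$ is applied coordinatewise to an ordered vector $y$.*

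PROOF. By (7), $\phi$ is continuous and increasing, has the stated image law, and satisfies $c<\phi(x)<x$ for $x>c$. The function

$$r(x)=\frac{F_c(x)}{xf_c(x)}=\int_{c/x}^1\frac{f(ux)}{f(x)}\,du=\int_{c/x}^1u^{-1/2}e^{(1-u)x/2}\,du$$

is strictly increasing for $x>c$. Logarithmic differentiation of (7) gives

$$\frac{x\phi'(x)}{\phi(x)}=\frac{r(\phi(x))}{r(x)}<1.$$

So $x/\phi(x)$ is strictly increasing for $x>c$. It is therefore nondecreasing and at least one on $(0,\infty)$, which gives (4). □

Both lemmas are versions of known facts. After the transformation $x\mapsto F(x)$, Lemma 1 is Khintchine's [3] representation of a monotone density as a mixture of uniform densities. On the logarithmic scale, Lemma 2 says that right truncation of a log-concave distribution function reduces dispersion; see Mailhot [6], and [8] for related results. Its case $c=0$ is essentially Lemma 2 of [4], which is also used in [12].

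PROOF OF THEOREM 1. Fix $\boldsymbol\beta\in H_{0,m}$ and condition on the $k$ independent mixing variables from Lemma 1. It then suffices to treat independent observations $\xi_i\sim F_{c_i}$, labeled so that

$$0=c_1=\cdots=c_m\le c_{m+1}\le\cdots\le c_k.$$

For $m\le n\le k$, let $Y^{(n)}$ be the ordered vector of the $m$ smallest among $\xi_1,\ldots,\xi_n$. We show that deleting $\xi_{n+1}$, that is, passing from $Y^{(n+1)}$ to $Y^{(n)}$, cannot lower the probability of $R$.

Put $c=c_{n+1}$, and let $P^*$ denote probability conditional on $\min(\xi_i,c)$, $i\le n$. This fixes the observations not exceeding $c$, and the number $q$ of those among $\xi_1,\ldots,\xi_n$ that exceed $c$. Since $c_i\le c$ for $i\le n$, these $q$ observations and $\xi_{n+1}$ are i.i.d. with law $F_c$ under $P^*$.

The largest of these $q+1$ observations, say $B$, does not enter $Y^{(n+1)}$, because $n\ge m$. Their ordered values have joint density $(q+1)!\prod_jf_c(z_j)$. Hence, given $B=b$, the other $q$ form an ordered sample from $F_c$ conditioned on $(c,b)$. By Lemma 2, this is the law of the image under $\phi_{c,b}$ of an ordered sample of size $q$ from $F_c$. Since $\phi_{c,b}$ fixes the observations not exceeding $c$,

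$$(8)\qquad P^*\big(Y^{(n+1)}\in R\mid B=b\big)=P^*\big(\phi_{c,b}(Y^{(n)})\in R\big)\le P^*\big(Y^{(n)}\in R\big).$$

The inequality holds because $\phi_{c,b}(y)\preceq y$ and $R$ is an upper region. Averaging (8) and iterating over $n$ gives

$$P(Y^{(k)}\in R)\le\cdots\le P(Y^{(m)}\in R)=P_m(R).$$

For equality in (5), keep $m$ effects at zero and let the others tend to infinity. With probability tending to one, the zero effects supply $X_1,\ldots,X_m$, so $P_{\boldsymbol\beta}(R)\to P_m(R)$. □

**3. Error control for the two step-up procedures.** Unions of upper regions are upper regions, so Theorem 1 applies directly to (3).

THEOREM 2. *For either scaling and any cutoff points, the regions $R_m$ are nested and*

$$(9)\qquad \sup_{\boldsymbol\beta\in H_{0,m}}P_{\boldsymbol\beta}(R_m)=P_m(R_m),\qquad \nu<m\le k.$$

*If $P_m(R_m)\le\alpha$ for all these $m$, then each $R_m$ is a level-$\alpha$ test of $H_{0,m}$, and the probability of rejecting any true hypothesis is at most $\alpha$ for every $\boldsymbol\beta$.*

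PROOF. If $x\preceq y$, then $x_j/x_i\ge y_j/y_i$ for $j<i$. Thus $W_i=n_i/\sum_{j\le n_i}(X_j/X_i)$ is nondecreasing for $\preceq$, and $R_m$ is an upper region. This gives (9). Nesting is clear from (3). If $N\le\nu$, no tested hypothesis is true. Otherwise, some true hypothesis is rejected exactly on $R_N$, and $P_{\boldsymbol\beta}(R_N)\le P_N(R_N)\le\alpha$. □

3.1. *The choice of cutoff points.* Fix $0<\alpha<1$ and put

$$Q_i=\frac{n_iX_i}{d_i}-S_{n_i}+S_\nu,\qquad A_i=\{Q_i>\max(S_\nu,Q_{\nu+1},\ldots,Q_{i-1})\}.$$

For both scalings, Wu and Wang determine $d_{\nu+1},\ldots,d_k$ successively from

$$(10)\qquad \sum_{i=\nu+1}^mP_m(A_i)=\alpha\quad(\nu<m<k),\qquad P_k(R_k)=\alpha.$$

The cutoff points of [4] and [9] solve instead

$$(11)\qquad P_m(R_m)=\alpha\quad(\nu<m\le k).$$

COROLLARY 2. *With either scaling and cutoff points satisfying* (10) *or* (11)*, the regions $R_m$ increase with $m$, each has level $\alpha$, and the experimentwise error rate is strongly controlled at $\alpha$.*

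PROOF. Under (11), Theorem 2 applies as it stands. For (10), note that $W_i>d_i$ is equivalent to $Q_i>S_\nu$, and that $A_i$ occurs at the first such index $i$. Hence $R_m\subset\bigcup_{i=\nu+1}^mA_i$, and again $P_m(R_m)\le\alpha$ for all $m$. □

REMARK 1. Corollary 2 for (10) gives Theorems 3 and 4 of [12], and (9) gives both parts of inequality (27) of that paper. In particular, the adjustment from (11) to (10) is not needed for validity.

3.2. *Existence of the cutoff points.* For completeness, we check that the defining equations can be solved. The error bounds above do not use this.

PROPOSITION 1. *For either scaling, each of the systems* (10) *and* (11) *can be solved successively with $0<d_m<\infty$. The inclusions $R_{m-1}\subset R_m$ are then strict.*

PROOF. The first equation makes $d_{\nu+1}$ a quantile of a continuous distribution. Suppose that $d_{\nu+1},\ldots,d_{m-1}$ have been found, so that $P_{m-1}(R_{m-1})\le\alpha$. We claim that

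$$(12)\qquad P_m(A_i)\le P_{m-1}(A_i),\qquad P_m(R_i)<P_{m-1}(R_i)\qquad(\nu<i<m).$$

The event $A_i$ says that $n_iX_i/d_i$ exceeds $S_{n_i}$ and each of $n_jX_j/d_j+S_{n_i}-S_{n_j}$, $\nu<j<i$. These are nonnegative linear combinations of $X_1,\ldots,X_{i-1}$. So Corollary 1, with $(k,m)$ replaced by $(m,m-1)$, gives the first inequality.

For the second, write $R_i=\{g>1\}$, where $g=\max_{\nu<j\le i}W_j/d_j$ is continuous on the connected open cone $0<y_1<\cdots<y_{m-1}$. The set $\{g>1\}$ is nonempty, and it is not the whole cone because $P_{m-1}(R_i)<1$. It therefore has a boundary point $y$ in the cone, where $g(y)=1$. For every $b>0$, the strict monotonicity in Lemma 2 gives $g(\phi_{0,b}(y))<1$. Hence the open set $\{g\circ\phi_{0,b}<1<g\}$ is nonempty and has positive $P_{m-1}$-probability. The inequality in (8), applied to central samples of sizes $m$ and $m-1$, is thus strict for every $b$. This proves (12).

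The left side of the equation for $d_m$ is continuous in $d_m$, and its limit as $d_m\downarrow0$ is at least one. As $d_m\to\infty$, it tends to $\sum_{i=\nu+1}^{m-1}P_m(A_i)$ or to $P_m(R_{m-1})$, according to the equation. That limit is below $\alpha$, by (12) and the identity $A_{\nu+1}=R_{\nu+1}$. So a finite positive solution exists. Finally, taking $(X_1,\ldots,X_{m-1})$ outside $R_{m-1}$ and $X_m$ large gives a point of $R_m\setminus R_{m-1}$. □

**4. Discussion.** The simplification comes from ordering the observations by their thresholds. Above the largest threshold they all have the same law, so the noncentrality parameters disappear from the comparison. A single map then reduces all ratios of larger to smaller order statistics at once, which is why a step-up region need not be split into pieces.

Lemmas 1 and 2 rest on two properties of the densities: the likelihood ratio $\ell$ is nondecreasing, and $f(ux)/f(x)$ increases in $x$ for $0<u<1$. Both hold for the $F_{1,n}$ family. There $\ell$ is a power series in $x/(n+x)$ with nonnegative coefficients, and

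$$\frac{f(ux)}{f(x)}=u^{-1/2}\left(\frac{n+x}{n+ux}\right)^{(n+1)/2}.$$

The extension to squares of independent $t$-statistics noted in [12] therefore follows by the same proof.
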